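\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Chaining, Convexity, and a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Handel showed that Dudley's entropy bound for a convex set remains
valid when the set is replaced at each scale by a thin subset. We give a
short proof of this theorem that dispenses with the interpolation
construction of the earlier proofs. If a Lipschitz function lies below the
gauge on the appropriate thin subset, then it does so on the whole set.
Partial chaining sums are Lipschitz, so the theorem follows by a one-line
induction. The same induction yields van Handel's geometric principle,
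including its endpoint case, without the contraction principle.
\end{abstract}

\maketitle

\section{Introduction}

The size of a Gaussian process is determined by how well its index set can
be approximated by finite sets at all scales at once. This is the content
of Talagrand's majorizing measure theorem, which we recall only as
motivation.

\begin{thm}[\cite{Tal14}]
If $(X_t)_{t\in T}$ is a centered Gaussian process and $T$ carries the
metric $d(s,t)=\|X_s-X_t\|_{L^2}$, then
$$
  \mathbf{E}\Big[\sup_{t\in T}X_t\Big]\asymp\gamma_2(T):=
  \inf_{|T_n|<2^{2^n}}\,\sup_{t\in T}\sum_{n\ge0}2^{n/2}d(t,T_n).
$$
\end{thm}

Good nets $T_n$ are hard to find. Spreading each of them evenly over $T$
gives Dudley's bound $\gamma_2(T)\le\sum_n2^{n/2}e_n(T)$ in terms of the
entropy numbers $e_n(T)$ \cite{Dud67}, which can be of the wrong order
even for ellipsoids. Van Handel \cite{vH18a} discovered that for a convex
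set it is enough to spread $T_n$ over an explicit subset, which is often
much smaller. This gives the correct order for ellipsoids and octahedra,
and recovers Talagrand's bound for uniformly convex sets.

To state his theorem, let $B$ be a symmetric compact convex subset of a
real Banach space $(X,\|\cdot\|)$. Write $\|\cdot\|_B$ for its gauge and
$\|\cdot\|_B^*$, $\|\cdot\|^*$ for the dual gauge and norm. The thin
subsets are
$$
  B_t:=\{y\in B:\ \langle z,y\rangle=\|y\|_B\text{ for some }z\in X^*
  \text{ with }\|z\|_B^*\le1,\ \|z\|^*\le t\}.
$$
Distances are measured in $\|\cdot\|$, and $\gamma_p$ is defined like
$\gamma_2$ with weights $2^{n/p}$.

\begin{thm}[\cite{vH18a}]
\label{thm:main}
For every symmetric compact convex set $B\subset X$ and all $a,p>0$,
$$
  \gamma_p(B)\le\frac{1}{(1-2^{-1/p})\,a}
  +\sum_{n\ge0}2^{n/p}e_n(B_{a2^{n/p}}).
$$
\end{thm}

The case $p=2$ is the main result, Theorem 1.2, of \cite{vH18a}; the
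general case is the combination of Propositions 2.3 and 2.5 there. Our
purpose is to give a simpler proof.

The earlier proofs approximate each $x\in B$ by the minimizers $\pi_t(x)$
in Peetre's functional $K(t,x)=\inf_y\{\|y\|_B+t\|x-y\|\}$. They have
three parts. First, compactness and duality show that $\pi_t(x)$ exists
and lies in $B_t$. Second, the minimization problems for different $t$ are
compared, which gives the interpolation estimate
\begin{equation}
\label{eq:interp}
  \sum_{n\ge0}2^{n/p}\|x-\pi_{a2^{n/p}}(x)\|\lesssim\frac1a.
\end{equation}
Third, the minimizers are moved to nearby net points and the two errors
are added. In \cite{vH18a}, the estimate \eqref{eq:interp} comes from
differentiating $K(t,x)$ in $t$. The shortest earlier argument we know
replaces the derivative by increments of $K$
\cite[Lemma 4.5]{vH18b}, and otherwise has the same structure.

We do not construct any approximations $\pi_t(x)$. Instead we fix the
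nets and ask where they perform worst. Suppose for a moment that $X$ is
finite-dimensional and that $F$ is $t$-Lipschitz. At an interior maximum
$x$ of $F-\|\cdot\|_B$ where both functions are differentiable, we have
$$
  \big\|\nabla\|x\|_B\big\|^*=\|\nabla F(x)\|^*\le t,
$$
which says precisely that $x\in B_t$. So \emph{the inequality
$F\le\|\cdot\|_B$ need only be checked on $B_t$}. Now the partial chaining
sum $\sum_{k\le n}2^{k/p}d(\cdot,T_k)$ has Lipschitz constant
$O(2^{n/p})$. When we add its last term, we may therefore restrict
attention to $B_{a2^{n/p}}$, where that term is small by the choice of
$T_n$. Thus the second and third parts of the earlier proofs give way to
an immediate induction. What remains is one lemma about a single scale,
whose proof is a single separation argument.

The tools in that lemma are not new. Producing a small subgradient by
separation is classical; see Br{\o}ndsted and Rockafellar \cite{BR65}. The
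convex set that we separate from a point is an open ball of $K(t,\cdot)$,
so the duality involved is that of \cite[Proposition 2.5]{vH18a}. Related
comparison principles, which check an inequality between two functions
only at points of zero or small slope, appear in the work of Daniilidis
and Salas \cite{DS22} and of Ivanov and Zlateva \cite{IZ23}. Our
contribution is to apply such a principle inductively to the chaining sum
itself, which we have not seen done elsewhere.

Section \ref{sec:main} contains the complete proof of Theorem
\ref{thm:main}. Section \ref{sec:geom}, which is not needed for that
proof, shows that the same induction also gives the other general theorem
of \cite{vH18a}, together with its endpoint case from \cite{vH18b}.

\section{Chaining, Convexity, and a Maximum Principle}
\label{sec:main}

We prove the maximum principle in section \ref{sec:max} and deduce Theorem
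\ref{thm:main} in section \ref{sec:chain}. Our definitions are those of
\cite{vH18a}.

\begin{defn}
For $A\subseteq X$, $n\ge0$ and $p>0$, let
$$
  e_n(A):=\inf_{|T|<2^{2^n}}\sup_{x\in A}d(x,T),\qquad
  \gamma_p(A):=\inf_{|T_n|<2^{2^n}}\sup_{x\in A}
  \sum_{n\ge0}2^{n/p}d(x,T_n),
$$
where $T,T_n\subseteq X$ and $d(x,T):=\inf_{y\in T}\|x-y\|$.
\end{defn}

The gauge $\|x\|_B:=\inf\{s\ge0:x\in sB\}$ may take the value $+\infty$.
It is convex and homogeneous, and vanishes only at $0$. It is lower
semicontinuous, because its sublevel sets $sB$ are closed. Its dual is
$\|z\|_B^*:=\sup_{x\in B}\langle z,x\rangle$. Note that $0\in B_t$ for
every $t\ge0$, as one sees by taking $z=0$.

The only result that we quote is the Hahn--Banach separation theorem
\cite[Theorem 3.4(a)]{Rud91}: if $U\subset X$ is nonempty, open and convex
and $x\notin U$, then some $z\in X^*$ satisfies
$\langle z,u\rangle<\langle z,x\rangle$ for all $u\in U$.

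\subsection{Convexity and the maximum principle}
\label{sec:max}

The gradient computation of the introduction takes the following form in
general.

\begin{lem}
\label{lem:max}
Let $t>0$, and let $F:B\to\mathbb{R}$ be $t$-Lipschitz for $\|\cdot\|$. If
$F\le\|\cdot\|_B$ on $B_t$, then $F\le\|\cdot\|_B$ on $B$.
\end{lem}

\begin{proof}
The upper semicontinuous function $F-\|\cdot\|_B$ attains its maximum over
the compact set $B$ at some point $x$. It suffices to show that
$x\in B_t$. As $0\in B_t$, we may assume that $r:=\|x\|_B>0$. The set
$$
  U:=\{y+v:\ y,v\in X,\ \|y\|_B+t\|v\|<r\}
$$
is convex, is open (perturb $v$), and contains $0$. It does not contain
$x$: such a decomposition $x=y+v$ would give $y\in B$ and
$$
  F(y)-\|y\|_B\ge F(x)-t\|v\|-\|y\|_B>F(x)-\|x\|_B.
$$
Hence some $z\in X^*$ satisfies $\langle z,u\rangle<\langle z,x\rangle$
for all $u\in U$. As $0\in U$, we can normalize $z$ so that
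$\langle z,x\rangle=r$. Taking $v=0$ in the definition of $U$ now gives
$\|z\|_B^*\le1$, and taking $y=0$ gives $\|z\|^*\le t$. Thus $x\in B_t$.
\end{proof}

\subsection{Chaining}
\label{sec:chain}

We apply the lemma to the partial chaining sums.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t_n:=a2^{n/p}$ and $c:=(1-2^{-1/p})a$. Given any numbers
$\varepsilon_n>e_n(B_{t_n})$, choose sets $T_n$ with $|T_n|<2^{2^n}$ and
$d(\cdot,T_n)\le\varepsilon_n$ on $B_{t_n}$. The function
$$
  F_n(x):=c\sum_{k=0}^n2^{k/p}\big(d(x,T_k)-\varepsilon_k\big)
$$
is $t_n$-Lipschitz, since $c\sum_{k=0}^n2^{k/p}\le t_n$.

We claim that $F_n\le\|\cdot\|_B$ on $B$. This is clear for $F_{-1}:=0$.
If it holds for $n-1$, then
$$
  F_n\le F_{n-1}\le\|\cdot\|_B\quad\text{on }B_{t_n},
$$
so it holds for $n$ by Lemma \ref{lem:max}. Rearranging and letting
$n\to\infty$, we obtain
$$
  \sup_{x\in B}\sum_{k\ge0}2^{k/p}d(x,T_k)
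  \le\frac1c+\sum_{k\ge0}2^{k/p}\varepsilon_k.
$$
The theorem follows by taking the infimum over the sequences
$(\varepsilon_k)$.
\end{proof}

\begin{rem}
The induction does not use the cardinality of $T_n$. With $T_n=B_{t_n}$
and $\varepsilon_n=0$, it gives
$c\sum_n2^{n/p}d(x,B_{t_n})\le\|x\|_B$ for $x\in B$. Thus the multiscale
approximation of $B$ by its thin subsets, which \eqref{eq:interp} supplies
as an input to the earlier proofs, is here a by-product.
\end{rem}

\section{Geometry and Refinement of Nets}
\label{sec:geom}

Under an additional assumption on the sets $B_t$, one can bound
$\gamma_p(B)$ by the entropy numbers of $B$ itself. This is how uniformly
convex sets are treated in \cite{vH18a}.

\begin{thm}[\cite{vH18a,vH18b}]
\label{thm:geom}
Let $1\le q<\infty$, $1/q+1/q'=1$, and $L>0$. Assume that
$\|x-y\|_B^q\le Lt\|x-y\|$ whenever $t\ge0$ and $x,y\in B_t$. Then
$$
  \gamma_p(B)\le C\,\big\|\big(2^{n/p}e_n(B)\big)_{n\ge0}\big\|_{\ell_{q'}},
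$$
where $C$ depends only on $p$, $q$ and $L$.
\end{thm}

For $q>1$ this is \cite[Theorem 4.1]{vH18a}, which is deduced there from
Theorem \ref{thm:main} by regularizing the entropy numbers. The case $q=1$
was raised in \cite[Remark 4.4]{vH18a} and settled in
\cite[section 5.1]{vH18b} by means of the contraction principle. We obtain
both cases from the induction of section \ref{sec:chain} by counting the
last term of the partial sum twice. The nets are built as in those papers:
we cover small pieces of $B_t$ by translates of a multiple of $B$
\cite[Lemma 4.3]{vH18a}, and use $O(n)$ different radii at step $n$
\cite[section 3]{vH18b}.

\begin{proof}
Write $\rho:=2^{1/p}$ and $s_n:=\rho^ne_n(B)$. We may assume that
$(s_n)\in\ell_{q'}$ and that $B\ne\{0\}$, so that every $s_n$ is positive.
Multiplying $\|\cdot\|$ by $\lambda>0$ turns $B_t$ into $B_{\lambda t}$
and preserves the hypothesis, so we may also assume that
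$\|(s_n)\|_{\ell_{q'}}=1$. By symmetry, $\|x\|\le e_0(B)\le1$ on $B$. Put
$\sigma_n:=s_n^{q'}$ if $q>1$, and $\sigma_n:=0$ if $q=1$. Then
$\sum_n\sigma_n\le1$, and
\begin{equation}
\label{eq:young}
  b^{1/q}s_n\le b+\sigma_n\qquad\text{for all }b\ge0,
\end{equation}
by Young's inequality if $q>1$ and because $s_n\le1$ if $q=1$. Define
$a>0$ by $2\rho(2La\rho^2)^{1/q}=\frac12$, and let $t_n:=a\rho^n$.

\textbf{Step 1.}
We construct nets containing the origin, starting from $T_0:=\{0\}$. Given
$T_n$, consider the sets
$$
  \{x\in B_{t_{n+1}}:\|x-u\|\le r\},\qquad
  u\in T_n,\quad r\in\{1,\rho^{-1},\ldots,\rho^{-2n}\}.
$$
By hypothesis, each lies in a translate of $(2Lt_{n+1}r)^{1/q}B$. It can
therefore be covered by fewer than $2^{2^n}$ balls of radius
$2(2Lt_{n+1}r)^{1/q}e_n(B)$. Let $T_{n+1}$ consist of the origin and the
centers of all these balls. Then
$$
  |T_{n+1}|\le(2n+1)2^{2^n}|T_n|\le2^{2^{n+1}}|T_n|,
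$$
so $|T_n|<2^{2^{n+1}}$ for all $n$.

Let $D_n(x):=\rho^nd(x,T_n)$ and $\delta_n:=\rho^{-n}+\sigma_n$. Every
$x\in B_{t_{n+1}}$ has $d(x,T_n)\le1$, and so belongs to one of the above
sets with $r\le\rho\,(d(x,T_n)+\rho^{-2n})$. For such $x$, the choice of
$a$ and \eqref{eq:young} give
\begin{equation}
\label{eq:refine}
  D_{n+1}(x)\le2\rho(2La\rho^2)^{1/q}\big(D_n(x)+\rho^{-n}\big)^{1/q}s_n
  \le\tfrac12\big(D_n(x)+\delta_n\big).
\end{equation}

\textbf{Step 2.}
With $c:=(1-\rho^{-1})a/2$, the function
$$
  F_n:=c\Bigg(D_n+\sum_{k=0}^nD_k-2-\sum_{k=0}^{n-1}\delta_k\Bigg)
$$
is $t_n$-Lipschitz. We have $F_0\le0$ on $B$, while \eqref{eq:refine} says
that $F_{n+1}\le F_n$ on $B_{t_{n+1}}$. By Lemma \ref{lem:max} and
induction, $F_n\le\|\cdot\|_B\le1$ on $B$ for every $n$. The shifted
sequence $\{0\},T_0,T_1,\ldots$ satisfies the cardinality constraints in
the definition of $\gamma_p$, so
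$$
  \gamma_p(B)\le1+\rho\sup_{x\in B}\sum_{k\ge0}D_k(x)
  \le1+\rho\bigg(\frac1c+3+\frac{1}{1-\rho^{-1}}\bigg).
$$
The right-hand side depends only on $p$, $q$ and $L$.
\end{proof}

\end{document}
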